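\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ls}{\lesssim}
\newcommand{\LL}{\mathfrak L}
\newcommand{\MM}{\mathcal M}
\newcommand{\WW}{\mathcal W}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\Dom}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\rad}{{\rm rad}}

\title[Maximal function characterizations under off-diagonal decay]{Maximal function characterizations for local and global Hardy spaces of semigroups with off-diagonal decay}
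\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a doubling metric measure space and let $e^{-tL}$ be a strongly continuous semigroup on $L^2(X)$ with rapid $L^2$ off-diagonal decay. For every $0<p\le1$ and every critical function $\rho$, including $\rho\equiv1$ and $\rho\equiv\infty$, we show that the radial and nontangential maximal Hardy spaces of $L$ agree and admit a decomposition into $L$-atoms supported in balls. If the semigroup is holomorphic, they coincide with the atomic space. For constant $\rho$ on a reverse doubling space, holomorphy is also necessary for this. No self-adjointness, pointwise kernel bound, functional calculus or finite propagation speed is assumed. We also obtain the optimal range of $p$ in which these spaces are stable under perturbation of the heat kernel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

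This article determines how much structure an operator needs in order that its Hardy spaces be described by maximal functions.

For $0<p\le 1$ the space $H^p(\mathbb R^n)$ may be defined by the radial heat maximal function, by the nontangential one, or by atoms \cite{FS,La}. The same is true of Goldberg's local space \cite{Go}, and there are versions on spaces of homogeneous type \cite{CW,HYY}. When the Laplacian is replaced by an operator $L$, and atoms are taken of the form $L^Mb$ as in \cite{HLMMY}, the corresponding statement is
\begin{equation}\label{intro}
h^p_{L,\rad,\rho}(X)\equiv h^p_{L,\max,\rho}(X)\equiv h^p_{L,at,\rho}(X).
\end{equation}
Here $\rho(x)$ is the largest scale seen by the maximal functions at $x$. The global spaces correspond to $\rho\equiv\infty$ and the usual local ones to $\rho\equiv1$.

For nonnegative self-adjoint $L$ with pointwise Gaussian bounds, \eqref{intro} is due to Song and Yan \cite{SY1,SY2} when $\rho\equiv\infty$ (see also \cite{DKKP}), and to Bui, Duong and Ly \cite{BDL} when $\rho\equiv1$. General critical functions are treated in \cite{BDL} for $p$ near $1$ and H\"older continuous, conservative kernels. The later extensions to finite measure \cite{BDL2} and to ball quasi-Banach function spaces \cite{LZ} keep both self-adjointness and the Gaussian bound.

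Outside this class, the results we know of use additional structure. Hofmann and Mayboroda \cite{HM} and Jiang and Yang \cite{JY} characterized the Hardy spaces of complex divergence form operators by $L^2$-averaged maximal functions, using integration by parts. Cao, Mayboroda and Yang \cite{CMY} did so for higher order operators under pointwise ellipticity. Duong, Li, Song and Yan \cite{DLSY} treated $p=1$ on $\mathbb R^n$ for operators with a bounded holomorphic functional calculus and Gaussian bounds on the heat kernel and its gradient. In such settings one normally works with molecules \cite{HM,DL,Ch}, since the usual construction of atoms rests on the finite propagation speed of $\cos(t\sqrt L)$.

We prove \eqref{intro} for all $0<p\le1$, all critical functions, and all bounded holomorphic semigroups with Davies--Gaffney type decay of any order (Theorem \ref{main}). The atoms are supported in balls, exactly as in \cite{BDL}. If there are pointwise kernel bounds, the maximal functions can be taken pointwise and the atoms bounded. The passage from maximal functions to atoms does not even use holomorphy. For constant $\rho$, and under reverse doubling, the opposite passage is equivalent to holomorphy (Theorem \ref{converse}). Finally, we remove the regularity hypothesis (B3) from the perturbation theorem \cite[Theorem 2.15]{BDL} and reach the sharp endpoint (Theorem \ref{perturb} and Corollary \ref{cor}).

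The proof has two main ingredients. The first is a substitute for finite propagation speed (Proposition \ref{loc}). It alternates truncation with smoothing at shrinking time scales. That idea was used by Rogers, Strichartz and Teplyaev \cite{RST} to construct smooth bumps on fractals; we need a linear version with arbitrarily small error. The second is a Calder\'on--Zygmund decomposition whose good part is estimated by commutators with Lipschitz functions, so that no square function appears. The bad parts are cut out of a reproducing formula, in the spirit of \cite{C,SY1}, and consecutive heights are compared as in \cite{La}.

The results are stated in Section \ref{s2}, and the tools are prepared in Section \ref{s3}. Section \ref{s4} proves the characterization and its converse, and Section \ref{s5} deals with perturbations. Examples and counterexamples are in Section \ref{s6}.

We write $A\ls B$ if $A\le CB$ with $C$ depending only on the constants in the hypotheses and on fixed parameters, and $A\sim B$ if $A\ls B\ls A$. Balls are open, and a ball $B$ comes with a centre $x_B$ and a radius $r_B$. We put $\MM_sg=(\MM|g|^s)^{1/s}$, where $\MM$ is the uncentred Hardy--Littlewood operator.

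\section{Statement of main results}\label{s2}

Let $(X,d)$ be a metric space with a Borel measure $\mu$ such that $V(x,t):=\mu(B(x,t))$ is positive and finite and, for some $n>0$,
\[
V(x,\lambda t)\le C\lambda^nV(x,t)\qquad(x\in X,\ t>0,\ \lambda\ge1).
\]
We use the abbreviations
\[
D_t(x,y)=1+\frac{d(x,y)}t,\qquad [g]_s(x,t)=V(x,t)^{-1/s}\|g\|_{L^s(B(x,t))}\quad(0<s\le\infty).
\]
Note that $D_t(x,z)\le D_t(x,y)D_t(y,z)$. A \emph{critical function} is a Borel function $\rho:X\to(0,\infty)$ such that, for some $C,k_0>0$,
\begin{equation}\label{crit}
\rho(y)\le C\rho(x)\Big(1+\frac{d(x,y)}{\rho(x)}\Big)^{\frac{k_0}{k_0+1}}\qquad(x,y\in X).
\end{equation}
If $\mu(X)=\infty$ we also count $\rho\equiv\infty$ as a critical function, with $k_0=1$.

\subsection{Hardy spaces associated to a semigroup and a critical function}

Let $-L$ generate a strongly continuous semigroup on $L^2(X)$. Fix $m>0$ and $1\le p_0\le2\le q_0\le\infty$, and set $P_t=e^{-t^mL}$. We consider two conditions.
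\begin{enumerate}
\item[(OD)] For every $N$ there is $C_N$ such that, for all $x,y\in X$, $t>0$ and $g\in L^2(X)$ vanishing outside $B(y,t)$,
\[
[P_tg]_{q_0}(x,t)\le C_ND_t(x,y)^{-N}[g]_{p_0}(y,t).
\]
\item[(An)] $\|t^mLP_t\|_{L^2\to L^2}\le C$ for $0<t<\sup\rho$.
\end{enumerate}
The weakest case of (OD) is $p_0=q_0=2$, and it follows from Davies--Gaffney estimates of order $m$. The case $(p_0,q_0)=(1,\infty)$ says that $P_t$ has a kernel bounded by $C_NV(x,t)^{-1}D_t(x,y)^{-N}$. Every bounded holomorphic semigroup satisfies (An).

\begin{defn}
Let $0<p\le1\le q\le\infty$, $q>p$, and let $M\ge1$ be an integer. A function $a\in L^2(X)$ is a \emph{$(p,q,M)$-atom} for the ball $B$ if it vanishes outside $B$, satisfies $\|a\|_q\le\mu(B)^{1/q-1/p}$, and, in case $r_B<\rho(x_B)$, equals $L^Mb$ for some $b\in\Dom(L^M)$ with
\[
L^kb=0\text{ outside }B,\qquad\|(r_B^mL)^kb\|_q\le r_B^{mM}\mu(B)^{1/q-1/p}\qquad(0\le k\le M).
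\]
For $f\in L^2(X)$, let $\|f\|_{h^{p,q}_{L,at,M,\rho}}$ be the infimum of $(\sum|\lambda_j|^p)^{1/p}$ over all series of atoms $\sum\lambda_ja_j$ converging to $f$ in $L^2(X)$.
\end{defn}

\begin{defn}
For $f\in L^2(X)$ and $p_0\le s\le q_0$, put
\begin{gather*}
f^*_s(x)=\sup_{0<t<\rho(x)}\ \sup_{d(x,y)<t}[P_tf]_s(y,t),\qquad f^+_s(x)=\sup_{0<t<\rho(x)}[P_tf]_s(x,t),\\
f^+(x)=\sup_{0<t<\rho(x)}|P_tf(x)|.
\end{gather*}
The last supremum is over rational $t$, as $P_tf$ is defined only almost everywhere. We set $\|f\|_{h^p_{L,\max,\rho}}=\|f_2^*\|_p$ and $\|f\|_{h^p_{L,\rad,\rho}}=\|f_2^+\|_p$.
\end{defn}

Each of the three Hardy spaces is the completion of the set of $f\in L^2(X)$ with finite quasi-norm.

\begin{thm}\label{main}
Let $L$ satisfy {\rm(OD)} and let $\rho$ be a critical function. Let $0<p\le1$, $q\in[p_0,q_0]$, $q>p$ and $M\ge1$.
\begin{enumerate}[\rm(a)]
\item For $f\in L^2(X)$, the quantities $\|f_s^*\|_p$ and $\|f^+_s\|_p$, $p_0\le s\le q_0$, are all comparable, and
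\[
\|f\|_{h^{p,q}_{L,at,M,\rho}}\ls\|f_2^+\|_p .
\]
If $p_0<q_0$ then $\|f^+_2\|_p\ls\|f^+\|_p$. If $q_0=\infty$ then $\|f^+_2\|_p\sim\|f^+\|_p$.
\item If also {\rm(An)} holds and $M>\frac nm(\frac1p-\frac1{p_0})$, then, with equivalent quasi-norms,
\[
h^{p,q}_{L,at,M,\rho}(X)\equiv h^p_{L,\max,\rho}(X)\equiv h^p_{L,\rad,\rho}(X).
\]
\end{enumerate}
\end{thm}

In case (b) we call the common space $h^p_{L,\rho}(X)$. Since $f^+_\infty$ is the usual nontangential maximal function, \cite[Theorem 2.4]{BDL} is the case $m=2$, $(p_0,q_0)=(1,\infty)$, $\rho\equiv1$, with $L$ self-adjoint. The ranges of $p$, $q$ and $M$ are the same.

\begin{thm}\label{converse}
Let $L$ satisfy {\rm(OD)} and let $\rho\in(0,\infty]$ be constant. Suppose there is $\gamma>1$ with $V(x,\gamma r)\ge2V(x,r)$ whenever $x\in X$ and $0<\gamma r<\rho$. If, for some $p\in(0,1]$ and some $M$, the $(p,2,M)$-atoms are bounded in $h^p_{L,\rad,\rho}(X)$, then {\rm(An)} holds.
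\end{thm}

In this setting, therefore, the conclusion of Theorem \ref{main}(b) with $q=2$ holds if and only if (An) does.

\subsection{Perturbations}

\begin{thm}\label{perturb}
Let $\rho$ be a finite critical function. Let $L$ and $\LL$ satisfy {\rm(An)} and {\rm(OD)} with $(p_0,q_0)=(1,\infty)$ and the same $m$. Suppose that the kernels $K_t$ of $e^{-t^mL}$ and $\widetilde K_t$ of $e^{-t^m\LL}$ satisfy, for some $\delta>0$ and every $N$,
\begin{equation}\label{B2}
|K_t(x,y)-\widetilde K_t(x,y)|\le C_N\Big(\frac t{t+\rho(x)}\Big)^\delta\frac{D_t(x,y)^{-N}}{V(x,t)}.
\end{equation}
Then $h^p_{L,\rho}(X)\equiv h^p_{\LL,\rho}(X)$ for $\frac n{n+\delta}\le p\le1$. For each $\delta\in(0,1)$ there is an example on $\mathbb R^n$ in which this fails for every smaller $p$.
\end{thm}

Following \cite{BDL}, let $h^{p,q}_{at,\rho}(X)$ be the atomic space in which the cancellation condition is $\int a\,d\mu=0$, imposed when $r_B<\rho(x_B)/4$. Let $H^p_{L,\max}(X)$ and $H^p_{L,\rad}(X)$ be defined by the pointwise maximal functions with suprema over all $t>0$.

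\begin{cor}\label{cor}
In Theorem \ref{perturb}, suppose in addition that $e^{-tL}$ is bounded holomorphic, that $\int\widetilde K_t(x,y)\,d\mu(x)=1$, and that for some $\delta_1>0$ and every $N$
\begin{align}
|K_t(x,y)|&\le C_N\Big(1+\frac t{\rho(y)}\Big)^{-N}\frac{D_t(x,y)^{-N}}{V(x,t)},\label{B1}\\
|\widetilde K_t(x,y)-\widetilde K_t(x,y')|&\le C_N\Big(\frac{d(y,y')}t\Big)^{\delta_1}\frac{D_t(x,y)^{-N}}{V(x,t)}\quad\text{if }d(y,y')\le t/2.\label{A3}
\end{align}
If $\frac n{n+\delta_1}<p\le1$, $p\ge\frac n{n+\delta}$, $q\in[1,\infty]$ and $q>p$, then
\[
h^{p,q}_{at,\rho}(X)\equiv H^p_{L,\max}(X)\equiv H^p_{L,\rad}(X).
\]
\end{cor}

These hypotheses follow from (A1)--(A4), (B1) and (B2) of \cite{BDL}, with $\delta=\delta_2$.

\section{Coverings, critical functions, off-diagonal estimates and localization}\label{s3}

From now on $L$ satisfies (OD). Condition (An) is used only where stated.

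\subsection{Coverings and critical functions}

Let $E$ be a measurable subset of a ball $B$ and let $0<t\ls r_B$. Covering $E$ by the balls of radius $t$ centred at a maximal $t$-separated subset of $E$ gives
\begin{equation}\label{cover}
\|g\|_{L^q(E)}\ls\mu(B)^{1/q}\sup_{x\in E}[g]_q(x,t)\qquad(1\le q\le\infty).
\end{equation}
We use Whitney coverings in the following standard form.

\begin{lem}\label{whitney}
Let $\eta:X\to[0,\infty)$ be $1$-Lipschitz and $\Omega=\{\eta>0\}$. There are a countable family $\WW(\eta)$ of balls $W$ with $r_W=\eta(x_W)/10$, and functions $\theta_W$, such that
\[
0\le\theta_W\le\one_W,\qquad\Lip\theta_W\ls1/r_W,\qquad\sum_W\theta_W=\one_\Omega .
\]
Each $5W$ lies in $\Omega$ and meets boundedly many $5W'$, and for these $r_{W'}\sim r_W$.
\end{lem}

\begin{proof}
Take a maximal family of such balls for which the balls $\frac1{10}W$ are disjoint. The balls $\frac12W$ then cover $\Omega$. Since $5r_W\le\eta\le15r_W$ on $5W$, the last assertion follows from doubling. To obtain $\theta_W$, divide $(1-d(\cdot,x_W)/r_W)_+$ by the sum of these functions.
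\end{proof}

Note that $9r_W<\eta<11r_W$ on $W$.

Put $E_t(x)=1+t/\rho(x)$. Exchanging $x$ and $y$ in \eqref{crit} gives $\rho(y)\gtrsim\rho(x)(1+d(x,y)/\rho(x))^{-k_0}$. As $1+d(x,y)/\rho(x)\le E_t(x)D_t(x,y)$, we get
\begin{equation}\label{R}
E_t(y)\ls E_t(x)^{k_0+1}D_t(x,y)^{k_0}.
\end{equation}
This is trivial for $\rho\equiv\infty$. In particular, if $r_B\ls\rho(x_B)$, then $r_B\ls\rho$ on any fixed dilate of $B$. For finite $\rho$, the function $\tilde\rho(x)=\inf_y(\rho(y)+d(x,y))$ is $1$-Lipschitz, and $\rho\ls\tilde\rho\le\rho$ by \eqref{crit}.

\subsection{Off-diagonal estimates}

Call a bounded operator $T$ on $L^2(X)$ \emph{$t$-local} if for every $N$
\begin{equation}\label{local}
[Tg]_{q_0}(x,t)\le C_N\sup_{y\in X}D_t(x,y)^{-N}[g]_{p_0}(y,t)\qquad(x\in X,\ g\in L^2(X)).
\end{equation}
For a family of operators, the constants are understood to be uniform. For $\varphi\in C_c^\infty(0,\infty)$ define
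\[
\varphi[t]=\int_0^\infty\varphi(s)e^{-st^mL}\,ds .
\]
Integration by parts gives $(t^mL)^k\varphi[t]=\varphi^{(k)}[t]$ for all $k$.

\begin{lem}\label{lem-local}
The operators $\varphi[t]$, and $e^{-ct^mL}$ for $c$ in a compact subset of $(0,\infty)$, are $t$-local. So are products of $t$-local operators. If $T$ is $t$-local and $\theta$ is bounded and Lipschitz, then $[T,\theta]=T\theta-\theta T$ is $t\Lip\theta$ times a $t$-local operator. Moreover, for $q\in[p_0,q_0]$ and every $N$,
\begin{align}
[Tg]_{q_0}(x,t)^q&\ls\int_XD_t(x,w)^{-N}|g(w)|^q\frac{d\mu(w)}{V(w,t)}&&\text{if }q<\infty,\label{int}\\
\|Tg\|_{L^q(E)}&\ls(1+d(E,E')/t)^{-N}\|g\|_q&&\text{if }g=0\text{ outside }E',\label{sets}\\
[Tg]_{q_0}(y,t)&\ls D_t(x,y)^{n/p_0}\MM_{p_0}g(x),\label{HL}\\
\|Tg\|_{L^2(B)}&\ls\mu(B)^{1/2}\inf_B\MM_2g&&\text{if }t\le r_B.\label{HL2}
\end{align}
\end{lem}

\begin{proof}
Split $g$ along a maximal $t$-separated set and apply (OD) to each piece. Such a set has $O(R^n)$ points in $B(x,Rt)$, so $P_t$ is $t$-local. By \eqref{cover}, the notion is unchanged when $t$ is replaced by a comparable number. This gives the first assertion. The second follows from the submultiplicativity of $D_t$. To estimate the commutator on $B(x,t)$, replace $\theta$ by $\theta-\theta(x)$, which is bounded by $t\Lip\theta\,D_t(x,y)$ on $B(y,t)$.

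Estimate \eqref{int} follows from \eqref{local} and $[g]_{p_0}\le[g]_q$. Integrating it over the $t$-neighbourhood of $E$ gives \eqref{sets} for finite $q$, and the case $q=\infty$ is immediate. For \eqref{HL} use
\begin{equation}\label{avg}
[g]_s(z,t)\ls D_t(x,z)^{n/s}\MM_sg(x)\qquad(0<s<\infty).
\end{equation}
For \eqref{HL2}, split $g$ over the dyadic annuli around $B$ and use \eqref{sets}.
\end{proof}

In particular, the semigroup is uniformly bounded in the $L^q$ norm for $p_0\le q\le q_0$. Also, $L$ does not enlarge supports:
\begin{equation}\label{supp}
\text{if $v\in\Dom(L)$ vanishes outside a closed set, then so does $Lv$.}
\end{equation}
Indeed, on a set at positive distance from that closed set, $Lv=-\lim_{t\to0}t^{-m}P_tv=0$ by \eqref{sets}.

\begin{lem}\label{lem-an}
Under {\rm(An)}, the operators $(t^mL)^Me^{-ct^mL}$, with $1\le c\le4$ and $0<t<\sup\rho$, are $t$-local.
\end{lem}

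\begin{proof}
Let $g$ and $h$ be unit vectors of $L^2$ vanishing outside $B(y,t)$ and $B(x,t)$. On $[1/3,1]$ the function $\Theta(s)=\langle e^{-st^mL}g,h\rangle$ satisfies $|\Theta|\ls D_t(x,y)^{-2N}$ by \eqref{sets}, and $|\Theta^{(2M)}|\ls1$ by (An). The Landau--Kolmogorov inequality gives $|\Theta^{(M)}|\ls D_t(x,y)^{-N}$. Hence $(t^mL)^Me^{-t^mL/3}$ satisfies \eqref{local} with both exponents equal to $2$. Now compose it with $e^{-t^mL/3}$ on the right and $e^{-(c-2/3)t^mL}$ on the left.
\end{proof}

\subsection{A substitute for finite propagation speed}

For $v\in\Dom(L^K)$ and $u\ge0$, Taylor's formula reads
\begin{equation}\label{taylor}
e^{-ut^mL}v=\sum_{k<K}\frac{(-u)^k}{k!}(t^mL)^kv+\frac{(-1)^K}{(K-1)!}\int_0^u(u-s)^{K-1}e^{-st^mL}(t^mL)^Kv\,ds .
\end{equation}
Say that $\varphi\in C_c^\infty(2,3)$ has \emph{order $K$} if $\int\varphi=1$ and $\int s^k\varphi(s)\,ds=0$ for $1\le k<K$. For such $\varphi$, \eqref{taylor} yields a bounded function $\omega$ with
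\begin{equation}\label{approx}
v-\varphi[t]v=\int_0^3\omega(s)e^{-st^mL}(t^mL)^Kv\,ds .
\end{equation}

\begin{prop}\label{loc}
Let $\psi\in C_c^\infty(0,\infty)$ and $M,N\ge1$. There is $\tau_0\in(0,1/4]$ with the following property. For each ball $B$ and each $0<t\le\tau_0r_B$ there is a linear map $\Lambda_{B,t}:L^2(B)\to\Dom(L^M)$ such that, for $0\le k\le M$, the function $L^k\Lambda_{B,t}g$ vanishes outside $2B$ and
\[
\big\|(t^mL)^k(\Lambda_{B,t}g-\psi[t]g)\big\|_q\ls(t/r_B)^N\|g\|_q\qquad(q=2,\,q_0).
\]
\end{prop}

\begin{proof}
Put $\tau=t/r_B$ and $H=mM+N$, and take $\varphi$ of order $K$ with $mK\ge2H+1$. For $j\ge0$ let $s_j=\tau^jt$ and $B_j=(\frac32-2^{-j-1})B$. Define $w_0=g$, $v_1=\psi[t]g$ and
\[
w_j=\one_{X\setminus B_j}v_j,\qquad v_{j+1}=v_j-\varphi[s_j]w_j\qquad(j\ge1).
\]
Normalize $\|g\|_q=1$. We claim that, if $\tau_0$ is small enough,
\begin{equation}\label{claim}
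\|w_j\|_q\le\tau^{Hj}\qquad(j\ge0).
\end{equation}
The constants $C$ below do not depend on $j$ or $\tau$. By \eqref{sets}, $\|w_1\|_q\le C\tau^{H+1}$. Suppose \eqref{claim} holds up to some $j\ge1$. Since
\[
v_j=\psi[s_0]w_0-\sum_{1\le i<j}\varphi[s_i]w_i,
\]
we have $\|v_j\|_q\le C$, and \eqref{approx} gives
\[
\|(I-\varphi[s_j])v_j\|_q\le C\sum_{0\le i<j}\tau^{mK(j-i)}\tau^{Hi}\le C\tau^{H(j+1)+1}.
\]
The distance from $B_j$ to $X\setminus B_{j+1}$ is at least $2^{-j-2}r_B$, and $2\tau\le\tau^{1/2}$. So by \eqref{sets},
\[
\|\varphi[s_j](\one_{B_j}v_j)\|_{L^q(X\setminus B_{j+1})}\le C(2^{j+2}\tau^{j+1})^{2H+2}\le C\tau^{H(j+1)+1}.
\]
As $v_{j+1}=(I-\varphi[s_j])v_j+\varphi[s_j](\one_{B_j}v_j)$, we obtain $\|w_{j+1}\|_q\le C\tau\cdot\tau^{H(j+1)}$. This proves \eqref{claim} once $C\tau_0\le1$.

It follows that for $j\ge1$ and $k\le M$,
\[
\|(t^mL)^k(v_{j+1}-v_j)\|_q\ls\tau^{-mkj}\tau^{Hj}\le\tau^{Nj}.
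\]
Since $L$ is closed, the $L^2$ limit $\Lambda_{B,t}g:=\lim v_j$ lies in $\Dom(L^M)$ and satisfies the stated estimate. It vanishes outside $\frac32B$ because $w_j\to0$. Now apply \eqref{supp}.
\end{proof}

\section{Maximal function characterizations}\label{s4}

\subsection{Comparison of the maximal functions}

Fix $0<p\le1$ and put $\sigma=2n/p$, $\sigma'=(k_0+1)\sigma$ and $\sigma_1=\sigma+k_0\sigma'$. For $f\in L^2(X)$ define a maximal function of Peetre type by
\[
f^{**}(x)=\sup_{t>0}\ \sup_{y\in X}\frac{[P_tf]_{q_0}(y,t)}{D_t(x,y)^\sigma E_t(y)^{\sigma'}}.
\]
It is lower semicontinuous. If $f\ne0$, it is bounded below by a positive constant on each ball. By \eqref{HL}, $f^{**}\ls\MM_2f$, so $f^{**}$ is finite almost everywhere. By \eqref{R},
\begin{equation}\label{P}
[P_tf]_{q_0}(y,t)\ls D_t(x,y)^{\sigma_1}f^{**}(x)\qquad\text{if }t\ls\rho(x).
\end{equation}
The next proof is a variant of the usual absorption argument; compare \cite[Section 4]{BDL}.

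\begin{prop}\label{peetre}
We have $\|f^{**}\|_p\ls\|f^+_{p_0}\|_p$. If $p_0<q_0$, then also $\|f^{**}\|_p\ls\|f^+\|_p$.
\end{prop}

\begin{proof}
Let $\mathcal R$ stand for $f^+_{p_0}$ or $f^+$. Fix $x$ with $f^{**}(x)<\infty$, and fix $y$, $t$ and a number $R\ge2$. Implicit constants will not depend on $R$. By \eqref{R} there is a rational $s\le t/2$ such that
\[
t/s\sim E_t(y)^{k_0+1}R^{k_0},\qquad s/\rho(z)<\big(D_t(y,z)/2R\big)^{k_0}\quad\text{for all }z\in X.
\]
Put $w=D_t(x,y)^\sigma E_t(y)^{\sigma'}R^{k_0\sigma}$. Since $D_s(x,z)\le(t/s)D_t(x,y)D_t(y,z)$, we have
\begin{equation}\label{weights}
D_s(x,z)^\sigma E_s(z)^{\sigma'}\ls wD_t(y,z)^{\sigma_1}.
\end{equation}
Let $U(z)=[P_sf]_{p_0}(z,s/2)$. Writing $P_t=e^{-(t^m-s^m)L}P_s$ and using \eqref{local} and \eqref{cover}, we find
\begin{equation}\label{step}
[P_tf]_{q_0}(y,t)\ls\sup_zD_t(y,z)^{-\sigma_1-k_0\sigma-1}U(z).
\end{equation}
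For every $z$, \eqref{weights} gives
\[
U(z)\ls[P_sf]_{q_0}(z,s)\ls wD_t(y,z)^{\sigma_1}f^{**}(x).
\]
If $D_t(y,z)\le R$, then $s<\rho$ on $B(z,s/2)$, and we claim that for a fixed $\alpha\in(0,1]$
\[
U(z)\ls[P_sf]_{q_0}(z,s)^{1-\alpha}\,[\mathcal R]_{p/2}(z,s/2)^\alpha .
\]
For $\mathcal R=f_{p_0}^+$ take $\alpha=1$, since $U(z)\ls f^+_{p_0}(z')$ for all $z'\in B(z,s/2)$. For $\mathcal R=f^+$ use H\"older's inequality with $1/p_0=(1-\alpha)/q_0+2\alpha/p$. By \eqref{avg} and \eqref{weights}, $[\mathcal R]_{p/2}(z,s/2)\ls wD_t(y,z)^{\sigma_1}\MM_{p/2}\mathcal R(x)$.

Insert these bounds in \eqref{step} and take the supremum over $y$ and $t$. This gives
\[
f^{**}(x)\ls R^{k_0\sigma}f^{**}(x)^{1-\alpha}\big(\MM_{p/2}\mathcal R(x)\big)^\alpha+R^{-1}f^{**}(x).
\]
For large $R$ we conclude that $f^{**}(x)\ls\MM_{p/2}\mathcal R(x)$. Finally, $\MM_{p/2}$ is bounded on $L^p$.
\end{proof}

By \eqref{P}, $f^+_{p_0}\le f_s^+\le f_s^*\le f^*_{q_0}\ls f^{**}$. If $q_0=\infty$, then also $f^+\le f^+_\infty$ almost everywhere. This proves all the comparisons between maximal functions in Theorem \ref{main}(a).

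\subsection{Proof of Theorem \ref{main}(a)}

Let $0\ne f\in L^2(X)$ with $f^{**}\in L^p(X)$. We must decompose $f$ into atoms with $\sum|\lambda_j|^p\ls\|f^{**}\|_p^p$. An atom remains an atom when $q$ or $M$ is decreased. So in this subsection we take $q=q_0$ and $mM>\sigma_1$.

Let $t_j=2^{-j}$ and $u_j=P_{t_j}f$ for $j\in\mathbb Z$. Choose $\varphi$ of order $M$ and put $S_j=\varphi[t_j]$. The moments of order less than $M$ of $\varphi(s)-2^{-m}\varphi(2^{-m}s)$ vanish, so this function equals $\psi^{(M)}(s-1)$ for some $\psi\in C_c^\infty(0,\infty)$. Put
\[
A_j=\psi^{(M)}[t_j]=(t_j^mL)^M\psi[t_j].
\]
Then $S_jf-S_{j-1}f=A_ju_j$, and we have the reproducing formula
\begin{equation}\label{calderon}
f=S_Jf+\sum_{j>J}A_ju_j\quad\text{in }L^2(X),\qquad S_Jf=\varphi(\cdot+1)[t_J]\,u_J .
\end{equation}
Let $\Lambda_{B,t}$ and $\tau_0$ be given by Proposition \ref{loc} for this $\psi$, with $N\ge\sigma_1+1$.

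The decomposition will use the level sets of
\[
F=f^{**}+\MM_2f\cdot\one_{\{\MM_2f>\lambda_0\}}.
\]
Since $\MM_2f\in L^{2,\infty}$, we can fix $\lambda_0$ so large that $\|F\|_p^p\le2\|f^{**}\|_p^p$. The function $F$ is lower semicontinuous, and
\[
f^{**}\le F\ls\MM_2f\le\max\{F,\lambda_0\}.
\]
The extra term serves only to secure convergence in $L^2$. No constant below depends on $\lambda_0$.

Fix $\kappa\ge2$. Call a ball $B$ \emph{$\lambda$-good} if $r_B\le\kappa\rho(x_B)$ and $F(x)\le\lambda$ for some $x\in\kappa B$. Call $\theta$ a \emph{bump on $B$} if $0\le\theta\le\one_B$ and $\Lip\theta\le\kappa/r_B$. The estimates below hold for each $\kappa$, with constants depending on it. Only finitely many values of $\kappa$ are needed, all independent of $f$, and we do not keep track of them.

Let $B$ be $\lambda$-good with radius $r$, and let $t_j\ls r$. By \eqref{P},
\[
[u_j]_q(z,t_j)\ls(r/t_j)^{\sigma_1}D_{t_j}(y,z)^{\sigma_1}\lambda\qquad(y\in B,\ z\in X).
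\]
Together with \eqref{cover} this gives
\begin{equation}\label{E1}
\|u_j\|_{L^q(B)}\ls(r/t_j)^{\sigma_1}\lambda\mu(B)^{1/q}.
\end{equation}
It also gives, for $t_j$-local $T$ and $|\chi|\le1$,
\begin{equation}\label{E2}
\|T(\chi u_j)\|_{L^q(B)}\ls(t_j/r)\lambda\mu(B)^{1/q}\qquad\text{if $t_j\sim r$ or if $\chi=0$ on $2B$.}
\end{equation}
In the second case, apply \eqref{local} at $y\in B$ with exponent $2\sigma_1+1$, noting that only points $z$ with $D_{t_j}(y,z)\ge r/t_j$ contribute.

The bad part attached to a bump $\theta$ on $B$ is
\[
b(B,\theta)=L^Mv(B,\theta),\qquad v(B,\theta)=\sum_{t_j\le\tau_0r_B}t_j^{mM}\Lambda_{B,t_j}(\theta u_j).
\]
It depends linearly on $\theta$.

\begin{lem}\label{bad}
Let $\theta$ be a bump on a $\lambda$-good ball $B$ of radius $r$, and let $r'\sim r$. Then $v(B,\theta)\in\Dom(L^M)$, both $v(B,\theta)$ and $b(B,\theta)$ vanish outside $2B$, and
\begin{gather}
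\|v(B,\theta)\|_q\ls r^{mM}\lambda\mu(B)^{1/q},\qquad\|b(B,\theta)\|_2\ls\max\{\lambda,\lambda_0\}\mu(B)^{1/2},\label{b1}\\
\Big\|b(B,\theta)-\theta f-\sum_{t_j\le r'}[A_j,\theta]u_j\Big\|_{L^q(X)}\ls\lambda\mu(B)^{1/q}.\label{b2}
\end{gather}
\end{lem}

\begin{proof}
By Proposition \ref{loc},
\[
(t_j^mL)^M\Lambda_{B,t_j}(\theta u_j)=\theta A_ju_j+[A_j,\theta]u_j+e_j,
\]
where $\|e_j\|_s\ls(t_j/r)^{\sigma_1+1}\|u_j\|_{L^s(B)}$ for $s=2,q$. Also $\|[A_j,\theta]\|_{L^2\to L^2}\ls t_j/r$. Define $J$ by $t_{J+1}\le\tau_0r<t_J$. By \eqref{calderon}, the sum of these identities over $j>J$ converges in $L^2$. As $L^M$ is closed, $v(B,\theta)\in\Dom(L^M)$ and
\[
b(B,\theta)=\theta f-\theta S_Jf+\sum_{j>J}[A_j,\theta]u_j+\sum_{j>J}e_j .
\]
The assertion on supports is part of Proposition \ref{loc}. The first bound in \eqref{b1} follows from \eqref{E1} and $mM>\sigma_1$. The second follows by applying \eqref{HL2} on $\kappa B$ to the terms of the last formula.

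By \eqref{E1} and \eqref{E2}, the $L^q$ norms of $\sum e_j$ and $\theta S_Jf$ are $\ls\lambda\mu(B)^{1/q}$. The same is true of $A_j(\theta u_j)$ and $\theta A_ju_j$ for each of the boundedly many $j$ with $t_j$ between $r'$ and $\tau_0r$. This proves \eqref{b2}.
\end{proof}

The commutator series in \eqref{b2} need not be controlled by $\lambda$. The point is that it is linear in $\theta$, so the uncontrolled terms cancel when we sum over a partition of unity.

\begin{lem}\label{good}
Let $W\in\WW(\eta)$ be $\lambda$-good, and let $0\le\theta\le1$ with $\Lip\theta\ls1/r_W$. Then
\[
\Big\|\sum_{W'\in\WW(\eta)}b(W',\theta\theta_{W'})-\theta f-\sum_{t_j\le r_W}[A_j,\theta]u_j\Big\|_{L^q(W)}\ls\lambda\mu(W)^{1/q}.
\]
In particular, $\|f-\sum_{W'}b(W',\theta_{W'})\|_{L^q(W)}\ls\lambda\mu(W)^{1/q}$.
\end{lem}

\begin{proof}
On $W$ we may restrict the sum to those $W'$ with $2W'\cap2W\ne\emptyset$. There are boundedly many, and they are $\lambda$-good with $r_{W'}\sim r_W$. The sum $\zeta$ of the corresponding $\theta_{W'}$ equals $1$ on $2W$. By \eqref{b2} with $r'=r_W$, the restricted sum equals
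\[
\theta\zeta f+\sum_{t_j\le r_W}[A_j,\theta\zeta]u_j
\]
up to an error of the permitted size. On $W$ we have $\theta\zeta f=\theta f$ and
\[
[A_j,\theta]u_j-[A_j,\theta\zeta]u_j=A_j(\theta(1-\zeta)u_j).
\]
Now sum \eqref{E2} over $j$. The last assertion is the case $\theta\equiv1$.
\end{proof}

For $i\in\mathbb Z$ let $O_i=\{F>2^i\}$, an open set of finite measure. If $O_i\ne X$, let $\eta_i=d(\cdot,X\setminus O_i)$ and $\WW_i=\WW(\eta_i)$.

\begin{lem}\label{atom}
Let $O_i\ne X$. Let $\theta$ be a bump on a ball $B$ of radius $r\ls\rho(x_B)$, and suppose that $\eta_i(x_B)\le10r$. Then
\[
h_i(B,\theta):=b(B,\theta)-\sum_{W\in\WW_i}b(W,\theta\theta_W)
\]
is $C2^i\mu(B)^{1/p}$ times a $(p,q,M)$-atom for $5B$.
\end{lem}

\begin{proof}
Write $\lambda=2^i$ and $h=h_i(B,\theta)$. If $W\in\WW_i$ meets $5B$, then $9r_W<15r$, so $r_W<2r$ and $W\subset9B$. Thus $B$ and all these $W$ are $\lambda$-good, and their measures add up to at most $C\mu(B)$. If $W$ meets $B$, then $9r_W<11r$ and $2W\subset\frac{14}3B$.

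By \eqref{b1} and bounded overlap, the series for $h$ and for
\[
v:=v(B,\theta)-\sum_Wv(W,\theta\theta_W)
\]
converge in $L^2$. Hence $h=L^Mv$ and $\|v\|_q\ls r^{mM}\lambda\mu(B)^{1/q}$. By \eqref{supp}, each $L^kv$ with $k\le M$ vanishes outside $5B$.

We next estimate $h$. Put $c_j=[A_j,\theta]u_j$. By \eqref{b2},
\[
b(B,\theta)=\theta f+\sum_{t_j\le2r}c_j+e,\qquad\|e\|_q\ls\lambda\mu(B)^{1/q}.
\]
Outside $O_i$ this function is $h$. On each $W$ meeting $5B$, Lemma \ref{good} gives
\[
h=\sum_{r_W<t_j\le2r}c_j+e+e_W,\qquad\|e_W\|_{L^q(W)}\ls\lambda\mu(W)^{1/q}.
\]
Since $\eta_i<11r_W$ on $W$, it follows that on $5B$
\begin{equation}\label{hbound}
|h|\le|f|\one_{B\setminus O_i}+\sum_{t_j\le2r}|c_j|\one_{\{\eta_i<11t_j\}}+|e|+\sum_{W\cap5B\ne\emptyset}|e_W|\one_W .
\end{equation}
The last two terms have $L^q$ norm $\ls\lambda\mu(B)^{1/q}$. By \eqref{P} and \eqref{cover}, so has $u_j\one_{B\setminus O_i}$ for $t_j\le r$. Letting $j\to\infty$, we get the same bound for the first term.

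For the remaining term, let $y\in5B$ and $\eta_i(y)<11t_j$. There is a point $x\notin O_i$ with $d(x,y)<11t_j$. By \eqref{P} and the commutator bound of Lemma \ref{lem-local}, $[c_j]_q(y,t_j)\ls(t_j/r)\lambda$. So \eqref{cover} gives
\[
\|c_j\|_{L^q(5B\cap\{\eta_i<11t_j\})}\ls(t_j/r)\lambda\mu(B)^{1/q}.
\]
Summing over $j$ in \eqref{hbound}, we get $\|h\|_q\ls\lambda\mu(B)^{1/q}$.

Finally, apply \eqref{taylor} with $K=M$, $t=r$ and $u=0,\dots,M-1$, and invert the resulting Vandermonde system. For $k\le M$ this gives
\[
\|(r^mL)^kv\|_q\ls\|v\|_q+r^{mM}\|h\|_q\ls r^{mM}\lambda\mu(B)^{1/q}.\qedhere
\]
\end{proof}

We now assemble the atoms. Put $\varepsilon_i=2^i\mu(O_i)^{1/2}$. Since $F\in L^p$, we have $\sum_{i\le0}\varepsilon_i<\infty$. Since $F\ls\MM_2f$, we have
\[
\varepsilon_i^2\ls\int_{\{|f|>c2^i\}}|f|^2\,d\mu\longrightarrow0\qquad(i\to+\infty).
\]
We shall construct countable families $\HH_i$, $i\in\mathbb Z$, with the following property.
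\begin{enumerate}
\item[(i)] Each $h\in\HH_i$ is $C2^i\mu(B_h)^{1/p}$ times an atom, vanishes outside $5B_h$, and satisfies $\|h\|_2\ls2^i\mu(B_h)^{1/2}$. Here $B_h\subset O_i$, and for fixed $i$ the balls $5B_h$ have bounded overlap.
\end{enumerate}
By (i), every subfamily $\FF$ of $\HH_i$ satisfies
\begin{equation}\label{sub}
\Big\|\sum_{h\in\FF}h\Big\|_2\ls2^i\Big(\sum_{h\in\FF}\mu(B_h)\Big)^{1/2}\ls\varepsilon_i .
\end{equation}
So $\HH_{<I}=\bigcup_{i<I}\HH_i$ is unconditionally summable in $L^2$. Call its sum $\Sigma_I$. We shall also show:
\begin{enumerate}
\item[(ii)] $\Sigma_I\to f$ in $L^2$ as $I\to+\infty$.
\end{enumerate}

\textbf{Case 1: $\rho\equiv\infty$.} Here $\mu(X)=\infty$, so $O_i\ne X$. Let
\[
\HH_i=\{h_{i+1}(W,\theta_W):W\in\WW_i\},\qquad b_i=\sum_{W\in\WW_i}b(W,\theta_W).
\]
Since $\eta_{i+1}\le\eta_i$, Lemma \ref{atom} gives (i). If $W'\in\WW_{i+1}$ meets $W\in\WW_i$, then $x_{W'}\in5W$. So each $W'$ meets boundedly many $W$, and linearity in the bump gives $\sum_{h\in\HH_i}h=b_i-b_{i+1}$.

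By Lemma \ref{good}, $\|f-b_i\|_2\ls\|f\|_{L^2(X\setminus O_i)}+\varepsilon_i$. This tends to $0$ as $i\to-\infty$, because $F>0$ everywhere. Hence $\Sigma_I=f-b_I$. By \eqref{b1}, $\|b_I\|_2\ls\varepsilon_I$ once $2^I\ge\lambda_0$, and (ii) follows.

\textbf{Case 2: $\rho$ is finite.} Let $Q$ range over $\WW(\tilde\rho)$, so that $r_Q\sim\rho(x_Q)$. Let $i_Q$ be the largest integer with $Q\subset O_{i_Q}$. Then $Q$ is $2^{i_Q+1}$-good. By Lemma \ref{good}, the function $g=f-\sum_Qb(Q,\theta_Q)$ satisfies
\[
\|g\|_{L^q(Q)}\ls2^{i_Q}\mu(Q)^{1/q}.
\]
Thus $\theta_Qg$ is $C2^{i_Q}\mu(Q)^{1/p}$ times an atom for $B(x_Q,\rho(x_Q))$, where no cancellation is required. Let $\HH_i$ consist of
\begin{itemize}
\item the functions $\theta_Qg$ and $h_{i+1}(Q,\theta_Q)$ with $i_Q=i$, for which $B_h=Q$;
\item the functions $h_{i+1}(W,\theta_Q\theta_W)$ with $i_Q<i$, $W\in\WW_i$ and $W\cap Q\ne\emptyset$, for which $B_h=W$.
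\end{itemize}
In the second group $Q\not\subset O_i$, so $9r_W<2r_Q$ and $5W\subset3Q$. Therefore $r_W\ls\rho(x_W)$, the function $\theta_Q\theta_W$ is a bump on $W$, and each $W$ occurs with boundedly many $Q$. Lemma \ref{atom} now gives (i).

Put $f_Q=\theta_Qg+b(Q,\theta_Q)$, so that $f=\sum_Qf_Q$ pointwise. Telescoping for each $Q$ as in Case 1, we get
\[
f-\Sigma_I=\sum_{i_Q\ge I}f_Q+\sum_{i_Q<I}\ \sum_{W\in\WW_I}b(W,\theta_Q\theta_W).
\]
All sums here are finite at each point. Let $2^I\ge\lambda_0$. By \eqref{b1}, the double sum has $L^2$ norm $\ls\varepsilon_I$. The first sum vanishes outside $Y_I=\bigcup_{i_Q\ge I}2Q$, and $\mu(Y_I)\ls\mu(O_I)$. On $Y_I$ it equals $f-\sum'f_Q$, where $\sum'$ runs over the $Q$ with $i_Q<I$ and $2Q\cap Y_I\ne\emptyset$. For these $Q$ we have $\|f_Q\|_2\ls2^I\mu(Q)^{1/2}$, and $\sum'\mu(Q)\ls\mu(O_I)$ by Lemma \ref{whitney}. Hence
\[
\|f-\Sigma_I\|_2\ls\|f\|_{L^2(Y_I)}+\varepsilon_I\longrightarrow0,
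\]
which is (ii).

\textbf{Conclusion.} By (i), the $p$-th powers of the coefficients add up to at most
\[
C\sum_i2^{ip}\mu(O_i)\ls\|F\|_p^p\ls\|f^{**}\|_p^p .
\]
It remains to order the atoms. Choose finite families $\FF_1\subset\FF_2\subset\cdots$ which exhaust $\bigcup_i\HH_i$, with $\FF_I\subset\HH_{<I}$, such that $\|\Sigma_I-\sum_{h\in\FF}h\|_2\le1/I$ whenever $\FF_I\subset\FF\subset\HH_{<I}$. List $\FF_1$, then $\FF_2\setminus\FF_1$, and so on. By \eqref{sub}, a partial sum between $\FF_I$ and $\FF_{I+1}$ is within $1/I+C\varepsilon_I$ of $\Sigma_I$. By (ii), the series converges to $f$ in $L^2$. Together with Proposition \ref{peetre}, this proves Theorem \ref{main}(a).\qed

\subsection{Proof of Theorem \ref{main}(b)}

Now $q\in[p_0,q_0]$ is again arbitrary, with $q>p$.

\begin{lem}\label{easy}
Let $g\in L^2(X)$ vanish outside a ball $B$ of radius $r$, with $\|g\|_q\le\mu(B)^{1/q-1/p}$. Let $T_t$ be a family of $t$-local operators, and put $G_t(x)=\sup_{d(x,y)<t}[T_tg]_{q_0}(y,t)$.
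\begin{enumerate}[\rm(a)]
\item If $\beta>n(\frac1p-\frac1{p_0})$, then $\big\|\sup_t\min\{1,(r/t)^\beta\}G_t\big\|_p\ls1$.
\item If $r\ge\rho(x_B)$, then $\big\|\sup_{t<\rho(\cdot)}G_t\big\|_p\ls1$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{HL}, $G_t\ls\MM_{p_0}g$. Kolmogorov's inequality then gives the required bound on $4B$. Let $R=d(x,x_B)\ge4r$. By \eqref{int} with exponent $p_0$ and by doubling,
\[
G_t(x)\ls(1+R/t)^{-N}V(x_B,R)^{-1/p_0}\mu(B)^{1/p_0-1/p}
\]
for every $N$. In case (b), \eqref{crit} gives $t/R\ls(r/R)^{1/(k_0+1)}$ for $t<\rho(x)$. So in both cases, with $\beta$ as in (a), the supremum at $x$ is at most
\[
C(r/R)^\beta V(x_B,R)^{-1/p_0}\mu(B)^{1/p_0-1/p}.
\]
The integral of its $p$-th power over $X\setminus4B$ is $\ls\sum_{\ell\ge2}2^{-\ell\beta p}2^{\ell n(1-p/p_0)}<\infty$.
\end{proof}

Let $a$ be a $(p,q,M)$-atom for a ball $B$ of radius $r$. If $r\ge\rho(x_B)$, Lemma \ref{easy}(b) gives $\|a^*_{q_0}\|_p\ls1$. Otherwise $a=L^Mb$, and we apply Lemma \ref{easy}(a) with $\beta=mM$ twice. For $t\le r$ take $T_t=P_t$ and $g=a$. For $r<t<\sup\rho$ use Lemma \ref{lem-an} and
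\[
P_ta=(r/t)^{mM}(t^mL)^MP_t(r^{-mM}b).
\]
Again $\|a^*_{q_0}\|_p\ls1$. If $f=\sum\lambda_ja_j$ in $L^2$, then $f^*_{q_0}\le\sum|\lambda_j|(a_j)^*_{q_0}$. Hence $\|f^*_{q_0}\|_p\ls\|f\|_{h^{p,q}_{L,at,M,\rho}}$, and part (a) of the theorem supplies the reverse inequality.\qed

\begin{rem}\label{mol}
The same bound holds for molecules. Suppose that $a=L^Mb$ and that, for some $\epsilon>0$, the $L^2$ norms of $a$ and $r^{-mM}b$ on the $\ell$-th dyadic annulus of $B$ are at most $2^{-\ell\epsilon}\mu(2^\ell B)^{1/2-1/p}$. Apply Lemma \ref{easy}(a) on $2^\ell B$ to the restrictions of these two functions, and sum over $\ell$. Since atoms with cancellation are molecules, $h^p_{L,\infty}(X)$ is also the molecular Hardy space, for $M>\frac nm(\frac1p-\frac12)$.
\end{rem}

\subsection{Proof of Theorem \ref{converse}}

We shall find $\epsilon>0$ and $K\in\mathbb N$ such that
\begin{equation}\label{res}
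\|(L+i\xi)g\|_2\ge\epsilon|\xi|\,\|g\|_2\qquad\big(g\in\Dom(L),\ \xi\in\mathbb R,\ |\xi|>(\gamma^K/\rho)^m\big).
\end{equation}
The semigroup is bounded, so $L+z$ is invertible for $\operatorname{Re}z>0$. Letting $z\to i\xi$, we see from \eqref{res} that $L+i\xi$ is invertible, with inverse of norm at most $(\epsilon|\xi|)^{-1}$. A bounded semigroup with this resolvent bound for large $|\xi|$ is holomorphic, and it is bounded holomorphic if the bound holds for all $\xi\ne0$ \cite[Section 3.7]{ABHN}. This gives (An) for $\rho<\infty$ and for $\rho=\infty$ respectively.

To prove \eqref{res}, let $\|g\|_2=1$ and $r=|\xi|^{-1/m}$, so that $\gamma^Kr<\rho$. Fix a real $\psi\in C_c^\infty(0,\infty)$ with $c_0:=|\int\psi(s)e^{is}ds|>0$, and put $A=\psi^{(M)}[r]$. Take a maximal $r$-separated set $\{x_\nu\}$ and let $B_\nu=B(x_\nu,r)$. Write $g=\sum g_\nu$, where the $g_\nu$ are the restrictions of $g$ to disjoint subsets of the $B_\nu$.

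\emph{Step 1: $Ag_\nu$ is a sum of atoms.} Apply Proposition \ref{loc} with $N>n/p$, and fix $\ell_0$ with $2^{-\ell_0}\le\tau_0$. Put $v_\ell=\Lambda_{2^\ell B_\nu,r}g_\nu$ for $\ell\ge\ell_0$, and $v_{\ell_0-1}=0$. Then
\[
Ag_\nu=\sum_{\ell\ge\ell_0}(r^mL)^M(v_\ell-v_{\ell-1}).
\]
The $\ell$-th term is $C2^{-\ell N}\mu(2^\ell B_\nu)^{1/p-1/2}\|g_\nu\|_2$ times a $(p,2,M)$-atom for $2^{\ell+1}B_\nu$. By the hypothesis and Proposition \ref{peetre}, the function $F_\nu=(Ag_\nu)^{**}$ satisfies
\[
\|F_\nu\|_p\ls\mu(B_\nu)^{1/p-1/2}\|g_\nu\|_2 .
\]

\emph{Step 2: choice of a scale.} For $1\le k\le K$ let
\[
\alpha_{\nu,k}=\inf_{\gamma^kB_\nu}F_\nu,\qquad c_{\nu,k}=\alpha_{\nu,k}\,\mu(\gamma^kB_\nu)\,\mu(B_\nu)^{-1/2}.
\]
The annulus $\gamma^kB_\nu\setminus\gamma^{k-1}B_\nu$ carries at least half the measure of $\gamma^kB_\nu$. Hence $\sum_k\alpha_{\nu,k}^p\mu(\gamma^kB_\nu)\le2\|F_\nu\|_p^p$. As $p\le1$,
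\[
\Big(\sum_kc_{\nu,k}^2\Big)^{1/2}\le\mu(B_\nu)^{1/2-1/p}\Big(\sum_k\alpha_{\nu,k}^p\mu(\gamma^kB_\nu)\Big)^{1/p}\ls\|g_\nu\|_2 .
\]
So there is $k\le K$ with $\sum_\nu c_{\nu,k}^2\ls1/K$. Put $t=\gamma^kr$ and
\[
T=P_tA=\int\psi^{(M)}(s)e^{-(t^m+sr^m)L}\,ds .
\]
This operator is $t$-local, with constants independent of $k$.

\emph{Step 3: $Tg$ is small.} Let $R\ge2$ and $y\in X$. If $d(x_\nu,y)<Rt$, then \eqref{P} gives $[Tg_\nu]_2(y,t)\le C_R\alpha_{\nu,k}$. The measures $\mu(B_\nu)$ of these balls add up to at most $C_RV(y,t)$. The other $g_\nu$ vanish on $B(y,(R-1)t)$. By the Cauchy--Schwarz inequality and \eqref{int},
\[
[Tg]_2(y,t)^2\le C_RV(y,t)\sum_{d(x_\nu,y)<Rt}\frac{\alpha_{\nu,k}^2}{\mu(B_\nu)}+\frac C{R^2}\int_XD_t(y,w)^{-n-1}|g(w)|^2\frac{d\mu(w)}{V(w,t)}.
\]
Integration in $y$ gives $\|Tg\|_2^2\le C_R/K+C/R^2$. Choose $R$ and then $K$, independently of $g$ and $\xi$, so that $\|Tg\|_2\le c_0/2$.

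Suppose now that $\|(L+i\xi)g\|_2<\epsilon|\xi|$. Then $\|e^{-sL}g-e^{i\xi s}g\|_2\le C\epsilon|\xi|s$ for all $s>0$. Since $|\xi|r^m=1$, it follows that $\|Tg\|_2\ge c_0-C\epsilon\gamma^{Km}$. For small $\epsilon$ this is a contradiction, and \eqref{res} is proved.\qed

\section{Hardy spaces of perturbed operators}\label{s5}

\subsection{Proof of Theorem \ref{perturb}}

Fix $M>\frac nm(\frac1p-1)$. By Theorem \ref{main} and symmetry, it suffices to bound the $h^p_{L,\rho}$ quasi-norm of a $(p,\infty,M)$-atom $a$ of $\LL$. Let $B$ be its ball, $r=r_B$ and $\rho_B=\rho(x_B)$. If $r\ge\rho_B$, then $a$ is also an atom of $L$. Otherwise $a=(r^m\LL)^Mg$ with $|g|\le\mu(B)^{-1/p}\one_B$. The times $t\le r$ are covered by Lemma \ref{easy}(a), so let $r<t<\sup\rho$.

Take $\varphi$ of order $M$, and indicate by a subscript which semigroup is used. Since $\varphi_\LL[r]a=\varphi^{(M)}_\LL[r]g$, we have
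\begin{gather*}
a=(I-\varphi_L[r])a+\varphi_L^{(M)}[r]g+e,\\
e=(\varphi_L[r]-\varphi_\LL[r])a+(\varphi^{(M)}_\LL[r]-\varphi_L^{(M)}[r])g .
\end{gather*}
By \eqref{approx},
\[
P_t(a-e)=(r/t)^{mM}\int_0^3(t^mL)^Me^{-(t^m+sr^m)L}\big(\omega(s)a+\varphi(s)g\big)\,ds .
\]
Lemmas \ref{lem-an} and \ref{easy}(a) control this part.

It remains to show that $\|e\|_{h^p_{L,\rho}}\ls1$. By \eqref{crit}, $\rho_B\ls(r+\rho(x))D_r(x,x_B)$. So \eqref{B2} gives, for every $N$,
\[
|e(x)|\ls(r/\rho_B)^\delta\mu(B)^{-1/p}D_r(x,x_B)^{-N}.
\]
Choose $q\ge1$ with $q>p$ and $n(\frac1p-\frac1q)\le\delta$. This is possible: take $q=1$ if $p<1$, and $q$ close to $1$ if $p=1$. The restriction of $e$ to the $\ell$-th dyadic annulus of $B$, $\ell\ge0$, is a multiple of a $(p,q,M)$-atom for $B(x_B,2^\ell\rho_B)$, where no cancellation is required. The coefficient is at most
\[
C2^{-\ell(N-n/p)}(r/\rho_B)^{\delta-n(1/p-1/q)}\le C2^{-\ell(N-n/p)}.
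\]
Taking $N>n/p$ proves the equality of the spaces.

For sharpness, let $X=\mathbb R^n$, $m=2$, $\rho\equiv1$ and $0<\delta<1$. Put
\[
\phi(x)=\min\{|x|,1\}^\delta,\qquad\LL=-\Delta,\qquad L=e^{-i\phi}(1-\Delta)e^{i\phi}.
\]
Then $K_t(x,y)=e^{-t^2}e^{i(\phi(y)-\phi(x))}\widetilde K_t(x,y)$. So \eqref{B2} holds, as do the kernel and semigroup hypotheses of Corollary \ref{cor}, with $\delta_1=1$. Since $\Delta^M|y|^\delta\ne0$ for $y\ne0$, there is $b\in C_c^\infty(B(0,1)\setminus\{0\})$ such that $a=\Delta^Mb$ satisfies $\int a(y)|y|^\delta dy\ne0$. The functions $a_r=r^{-n/p}a(\cdot/r)$, $0<r<1$, are fixed multiples of atoms of $\LL$. For $|x|,|y|\le1$,
\[
\widetilde K_{1/2}(x,y)e^{i\phi(y)}=\widetilde K_{1/2}(x,0)(1+i|y|^\delta)+O(|y|+|y|^{2\delta}).
\]
Therefore $|e^{-L/4}a_r(x)|\gtrsim r^{n+\delta-n/p}$ for $|x|\le1$ and small $r$. If $p<\frac n{n+\delta}$, the $a_r$ are unbounded in $h^p_{L,\rho}(\mathbb R^n)$.\qed

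\subsection{Proof of Corollary \ref{cor}}

Keep $M$ as above. We first show that both global spaces equal $h^p_{L,\rho}(X)$. The global maximal functions dominate the local ones, so it is enough to bound them on atoms. For atoms with cancellation, the proof of Theorem \ref{main}(b) applies to all $t>0$. If $r_B\ge\rho(x_B)$, then $\rho\ls r_B$ on $B$. By \eqref{B1}, the operators $(t/r_B)^{mM}P_t\one_B$ are then $t$-local for $t>r_B$, and Lemma \ref{easy}(a) applies.

By Theorem \ref{perturb}, it remains to show that $h^p_{\LL,\rho}(X)\equiv h^{p,q}_{at,\rho}(X)$. For self-adjoint $\LL$ with Gaussian bounds this is \cite[Theorem 2.12]{BDL}. In general, a $(p,\infty,M)$-atom of $\LL$ with cancellation has the form $a=\LL v$ with $a,v\in L^1$. Integrating the identity
\[
v-e^{-\LL}v=\int_0^1e^{-s\LL}a\,ds
\]
over $X$ gives $\int a\,d\mu=0$. This proves one inclusion.

Conversely, let $a$ be an atom of $h^{p,q}_{at,\rho}(X)$ for a ball $B$ of radius $r$. If $r\ge\rho(x_B)/4$, it is a bounded multiple of an atom of $\LL$ for $4B$. Otherwise it has mean zero. For $t>2r$ we then have $e^{-t^m\LL}a=(r/t)^{\delta_1}T_ta$, where $T_t$ has kernel
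\[
(t/r)^{\delta_1}\big(\widetilde K_t(x,y)-\widetilde K_t(x,x_B)\big)\one_B(y).
\]
By \eqref{A3}, $T_t$ is $t$-local. Taking $T_t=e^{-t^m\LL}$ for $t\le2r$, we conclude by Lemma \ref{easy}(a) with $\beta=\delta_1$.\qed

\section{Some applications and examples}\label{s6}

\subsection{Self-adjoint operators with Davies--Gaffney estimates}

A nonnegative self-adjoint operator with Davies--Gaffney estimates satisfies (An) and (OD) with $m=p_0=q_0=2$. When $\mu(X)=\infty$, Theorem \ref{main} therefore characterizes the atomic Hardy spaces of \cite{HLMMY} by maximal functions, with no further hypothesis on the operator. An example is the Laplace--Beltrami operator of any complete noncompact Riemannian manifold with doubling measure. Neither a Poincar\'e inequality nor a heat kernel bound is needed.

\subsection{Elliptic operators with complex coefficients}

Let
\[
L=(-1)^k\sum_{|\alpha|=|\beta|=k}\partial^\alpha(a_{\alpha\beta}\partial^\beta)
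\]
on $\mathbb R^n$, with bounded complex coefficients. Assume only that the associated form $\mathfrak a$ satisfies $\operatorname{Re}\mathfrak a(u,u)\ge c\|\nabla^ku\|_2^2$. Then $e^{-tL}$ is bounded holomorphic and has $L^2$ off-diagonal estimates of order $m=2k$; see \cite[Section 2.1]{CMY}. By Theorem \ref{main} and Remark \ref{mol}, for $0<p\le1$ the molecular Hardy space of $L$ is characterized by $f_2^+$ and by $f_2^*$. This removes the pointwise ellipticity assumed in \cite{CMY} for this range of $p$. It also shows that the molecules of \cite{HM,CMY} can be replaced by compactly supported atoms.

\subsection{Semigroups with pointwise bounds}

Suppose that a bounded holomorphic semigroup has a kernel satisfying, for some $m>1$,
\[
|K_t(x,y)|\le\frac C{V(x,t)}\exp\Big(-c\Big(\frac{d(x,y)}t\Big)^{\frac m{m-1}}\Big).
\]
Then $\|f^+\|_p$ is equivalent to the atomic quasi-norm with $q=\infty$, for every $0<p\le1$, every $M>\frac nm(\frac1p-1)$ and every $\rho$. This covers diffusions on fractals with sub-Gaussian bounds, where $m$ is the walk dimension. It also covers the operators of \cite{DLSY}, without their assumptions of H\"older continuity, gradient bounds and bounded functional calculus.

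\subsection{Remarks on the hypotheses}

The following examples on $\mathbb R^n$ complement Theorem \ref{converse}.
\begin{enumerate}[\rm(a)]
\item The averages cannot be dropped when $p_0=q_0=2$. For $L=I$ and $\rho\equiv1$ we have $f^+=|f|$, whereas $\|f_2^+\|_p\gtrsim\|f\|_{L^2(B(0,1/4))}$.
\item Rapid decay cannot be replaced by a Poisson bound. Let $L=\sqrt{-\Delta}$, $m=1$ and $\rho\equiv\infty$. If $b$ and $Lb$ have compact support, then $\hat b$ and $|\xi|\hat b$ are both real analytic, so $b=0$. Thus there are no nonzero atoms.
\item The exponent in \eqref{crit} cannot be replaced by $1$. For $L=-\Delta$ and $\rho(x)=1+|x|$, the function $a=\one_{B(0,1)}$ would be a multiple of an atom. But $a^+(x)\gtrsim(1+|x|)^{-n}$, so $a^+\notin L^p$.
\end{enumerate}

\end{document}
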